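\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{The propagator of the averaged L\'evy-Lorentz gas\\ in the whole light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The averaged L\'evy-Lorentz gas is a persistent random walk whose reflection probability decays like $|j|^{\alpha-1}$ when $0<\alpha<1$. We determine its propagator, with relative error tending to zero, at all the sites that the walker can reach. In the bulk this proves the stretched exponential law and the moment asymptotics predicted by the diffusion approximation. That law remains correct exactly up to distances $o(n^{\min\{3/(3+\alpha),\,1/(2\alpha)\}})$. At ballistic distances the tails are governed by an explicit rate function, and the shape of the front changes at $\alpha=1/2$. The main theorem covers every $\alpha>0$, including the marginal value $\alpha=1$.
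\end{abstract}

\section{Introduction}

A persistent random walker on the integers reverses its direction with probability $r$ at each step, and otherwise keeps it. The model goes back to F\"urth and Taylor \cite{Fu,Ta}, and for constant $r$ its propagator is classical \cite{Go,RH}. When $r$ depends on the site, Fourier methods are lost and much less is known.

One source of such inhomogeneity is the L\'evy-Lorentz gas \cite{BFK}, in which scatterers are separated by independent distances with tail index $\alpha$; see \cite{BCV,BCLL,Za} for its quenched and annealed behaviour. Artuso, Cristadoro, Onofri and Radice \cite{ACOR} averaged the environment before running the walk. For $0<\alpha<1$ this leads to reflection probabilities $r_j=\gamma|j|^{\alpha-1}$. By a formal continuum limit, supported by numerics, they obtained the approximation
\begin{equation}\label{diff}
P^{\rm diff}_x(n)=\frac{e^{-(|x|/\ell)^{1+\alpha}}}{\Gamma(1+\nu)\,\ell},\qquad
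\ell=\Big(\frac{n}{2\gamma\nu^2}\Big)^{\nu},\qquad \nu=\frac1{1+\alpha},
\end{equation}
for the probability of being at $x$ at time $n$, and hence $\langle X_n^2\rangle\propto n^{2/(1+\alpha)}$. (Formula \eqref{diff} is twice their density, because of parity.) They also estimated the peaks at $x=\pm n$. Later work on the model treats records, ageing and occupation times \cite{ROAC,ROAP}. To our knowledge \eqref{diff} has not been proved, and the region between the bulk and the peaks has not been described.

There are related results for other models. Singh, Sabhapandit and Kundu \cite{SSK} study a continuous run-and-tumble particle whose reversal rate grows like a power of the distance. Alexander \cite{Al} proves local limit theorems for Bessel-like Markovian walks, and Georgiou and Wade \cite{GW} prove weak limit theorems for a class that includes asymptotically homogeneous persistent walks. For wave equations with decaying damping, the diffusion approximation is known in $L^2$ \cite{Wa,SW}. None of these gives the relative asymptotics of the tails in our setting.

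In this paper we obtain an asymptotic equivalent of the propagator throughout the light cone $|x|\le n$ (Theorem \ref{main}). It implies a local limit theorem and the asymptotics of all positive moments. It also shows that
\begin{equation}\label{range}
P_x(n)\sim P^{\rm diff}_x(n)\quad\Longleftrightarrow\quad
|x|=\begin{cases}o\big(n^{3/(3+\alpha)}\big)&0<\alpha\le3/5,\\[2pt] o\big(n^{1/(2\alpha)}\big)&3/5\le\alpha<1,\end{cases}
\end{equation}
and it gives the propagator where \eqref{diff} fails.

We use two classical tools: the WKB method for difference equations \cite{GS}, written in terms of local reflection amplitudes as in \cite{Br}, and the saddle point method \cite{Da}. The difficulty is to make them uniform from the origin, where the WKB approximation breaks down, to the front.

Section \ref{s:model} defines the model and reduces it to a scalar recursion. Section \ref{s:TP} states and proves the results, and section \ref{s:C} summarizes them.

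\section{The averaged model}\label{s:model}

We write $f\sim g$ if $f/g\to1$. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the sequence $(r_j)$ and on parameters that are declared fixed.

\subsection{The walk and its environment}

Let $r_j=r_{-j}$ and $t_j=1-r_j$. The probabilities of being at $j$ at time $n$ and leaving to the right or to the left satisfy
\begin{equation}\label{kolm}
\begin{aligned}
R_j(n+1)&=t_jR_{j-1}(n)+r_jL_{j+1}(n),\\
L_j(n+1)&=t_jL_{j+1}(n)+r_jR_{j-1}(n),
\end{aligned}
\end{equation}
with $R_j(0)=L_j(0)=\frac12\delta_{j0}$. The law of the position $X_n$ is $P_x(n)=R_x(n)+L_x(n)$. By symmetry $r_0$ plays no role, and it is enough to consider $0\le x\le n$ with $n-x$ even. We assume throughout:

\medskip
\noindent\textbf{(H)} $\frac12>r_1\ge r_2\ge\dots>0$, $\;r_j-r_{j+1}\lesssim r_j/j$, and $(r_j)$ is regularly varying with index $a-1$, where $0<a\le1$.
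\medskip

The coefficients of \cite{ACOR} satisfy (H) with $a=\min(\alpha,1)$. They are $r_j=\gamma j^{\alpha-1}$ with $\gamma=\alpha\sin(\pi\alpha)\zeta(1+\alpha)/2\pi$ for $\alpha<1$, and $r_j=\zeta(1+\alpha)/2\zeta(\alpha)$ for $\alpha>1$.

These are the leading terms of the exact average $r_j=\varpi_j/2$, where $\varpi_j$ is the renewal sequence of the distance law $\mu(k)=k^{-1-\alpha}/\zeta(1+\alpha)$. The exact average also satisfies (H), for every $\alpha>0$. To see this, write $\mu(k)=\int_0^1y^{k-1}\mathfrak m(dy)$ with $\mathfrak m$ a finite positive measure. Let $\mathsf Y$ be multiplication by $y$ on $L^2(\mathfrak m)$ and let $e\equiv1$. Expanding the power shows that $\varpi_j=\langle e,(\mathsf Y+ee^*)^{j-1}e\rangle$. Hence $(\varpi_j)_{j\ge1}$ is log-convex (a special case of \cite{dBE}) and, being bounded, nonincreasing. The Tauberian theorem for monotone sequences \cite{BGT} then gives the leading terms above, and $\varpi_j\sim\zeta(2)/\log j$ for $\alpha=1$. Finally, log-convexity gives $\frac j2\log(\varpi_j/\varpi_{j+1})\le\log(\varpi_{\lfloor j/2\rfloor}/\varpi_j)\lesssim1$.

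Put
\[
\rho_j=\frac{r_j}{t_j},\qquad \nu=\frac1{1+a},\qquad
\ell(T)=\min\{j\ge1:2\nu^2j^2\rho_j\ge T\},\qquad \ell_n=\ell(n).
\]
The function $\ell$ is regularly varying with index $\nu<1$, and $2\nu^2\ell(T)^2\rho_{\ell(T)}\sim T$. We shall use the bounds of Potter and Karamata's theorem \cite{BGT} in the form
\begin{equation}\label{rv}
\frac{\rho_i}{\rho_j}\gtrsim\Big(\frac ij\Big)^{-1+a/2}\ \ (i\ge j),\qquad
\frac{\ell(T')}{T'}\lesssim\frac{\ell(T)}{T}\ \ (T'\ge T\ge1),\qquad
\sum_{j<x}\sqrt{\rho_j}\sim2\nu x\sqrt{\rho_x}.
\end{equation}
Sums and products over $j<x$ start at $j=1$.

\subsection{An exact equation for the current}

For $\Re s>0$ let $z=e^{-s}$, $w=z^2$, and
\[
g_x(s)=\sum_nP_x(n)z^n,\qquad \hat R_j=2\sum_nR_j(n)z^n,\qquad \hat L_j=2\sum_nL_j(n)z^n .
\]
Define the current $J_j=\hat R_j-z\hat L_{j+1}$ for $j\ge0$. By symmetry $J_0=1$. For $j\ge1$, \eqref{kolm} gives $J_j=z\hat R_{j-1}-\hat L_j=zt_j(\hat R_{j-1}-\hat L_{j+1})$. Therefore
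\[
J_{j-1}-zJ_j=(1-w)\hat R_{j-1},\qquad zJ_j-J_{j+1}=(1-w)\hat L_{j+1}.
\]
Subtracting these identities, we get
\begin{equation}\label{rec}
J_{j+1}+J_{j-1}=2\cosh\kappa_j\,J_j\quad(j\ge1),\qquad \cosh\kappa_j=\cosh s+\rho_j\sinh s .
\end{equation}
Adding them, and using $g_0=\hat R_0$, we get
\begin{equation}\label{gJ}
g_x=\frac{J_{x-1}-J_{x+1}}{4\sinh s}\quad(x\ge1),\qquad g_0=\frac{e^s-J_1}{2\sinh s}.
\end{equation}
Equation \eqref{rec} is a lattice counterpart of the equation for the current used in \cite{SSK}. We take $\Re\kappa_j>0$, with $\kappa_j$ real for real $s$, and put
\[
\lambda_j=e^{-\kappa_j},\qquad S_x(s)=s+\sum_{j<x}\kappa_j(s).
\]

\subsection{The local dispersion relation}

Drop the index $j$ for the moment, and let $\beta=1-2r=e^{-h}$, so that $2\rho\le h\lesssim\rho$. Direct computation gives
\begin{equation}\label{disp}
\sinh^2\kappa=\frac{(1-w)(1-\beta^2w)}{4t^2w},\qquad
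\kappa'(s)=\frac{1-\beta w}{\sqrt{(1-w)(1-\beta^2w)}} .
\end{equation}

\begin{lemma}\label{l:coef}
For $\Re s>0$,
\begin{equation}\label{series}
\kappa(s)=s-\log t-\sum_{k\ge1}b_k(r)\frac{w^k}{2k},
\end{equation}
where $b_1(r)=2r^2$ and $b_k(r)\asymp\min\{r^2k,\sqrt{r/k}\}$, uniformly in $k\ge1$ and $0<r\le r_1$. In particular all the $b_k$ are positive.
\end{lemma}

\begin{proof}
Since $\lambda\sim tz$ as $z\to0$, it suffices to expand $\kappa'=1+\sum_k b_kw^k$. The value of $b_1$ is read from \eqref{disp}. For general $k$ use
\[
\frac1{\sqrt{(1-w)(1-\beta^2w)}}=\frac1\pi\int_{\beta^2}^1\frac{dv}{(1-vw)\sqrt{(1-v)(v-\beta^2)}},
\]
multiply by $1-\beta w$, substitute $v=\beta e^y$, and combine $y$ with $-y$. This yields
\[
b_k=\frac{4e^{-kh}}\pi\int_0^h\frac{\sinh(ky)\sinh(y/2)}{\sqrt{2\cosh h-2\cosh y}}\,dy
\asymp e^{-kh}\int_0^h\frac{y\sinh(ky)}{\sqrt{h(h-y)}}\,dy .
\]
The last expression is of order $kh^2$ for $kh\le1$, and of order $\sqrt{h/k}$ for $kh\ge1$.
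\end{proof}

To move contours slightly into $\Re s<0$ we use the environment \emph{frozen at $N$}, in which $r_j$ is replaced by $r_{\min(j,N)}$. This does not change $P_x(n)$ for $n\le N$. The corresponding domain is
\[
D_N=\big\{s=\sigma+i\theta\neq0:\ |\theta|\le\pi/2,\ \ \sigma\ge-\tfrac12\min(|\theta|,\rho_N)\big\}.
\]
For $s\in D_N$ and $\rho\in[\rho_N,\rho_1]$,
\begin{equation}\label{imcosh}
\Im\cosh\kappa=(\sinh\sigma+\rho\cosh\sigma)\sin\theta,\qquad \sinh\sigma+\rho\cosh\sigma\ge\rho/2 .
\end{equation}
So $\cosh\kappa\notin[-1,1]$, and $\lambda$ is analytic on $D_N$ with $|\lambda|<1$. In the frozen environment define
\[
u=\min(|s|,1),\qquad \omega_j=\sqrt{u(u+\rho_j)},\qquad \eps_j=\frac1{j\omega_j},\qquad
d_j=\frac{\lambda_{j+1}-\lambda_j}{1-\lambda_j\lambda_{j+1}} .
\]
By \eqref{rv},
\begin{equation}\label{epsdec}
\eps_i\lesssim(j/i)^{1/2}\eps_j\qquad(i\ge j).
\end{equation}

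\begin{lemma}\label{l:est}
Uniformly in $N$, $j$ and $s\in D_N$,
\[
|\lambda_j|\asymp|z|,\qquad |1-\lambda_j^2|\asymp\omega_j,\qquad
\Re\kappa_j\gtrsim1-|\lambda_j|^2\gtrsim\rho_ju/\omega_j .
\]
For $j$ larger than a constant, $|d_j|\lesssim\min\{1/j,\ \eps_j(1-|\lambda_j|^2)\}$.
\end{lemma}

\begin{proof}
The first estimate follows from $\lambda+\lambda^{-1}=(1+\beta w)/(tz)$ and $|\lambda|<1$. On $D_N$ we have $|1-w|\asymp u$ and $|1-\beta^2w|\asymp\min(|s+h|,1)\asymp u+\rho$. The second estimate then follows from \eqref{disp} and $1-\lambda^2=2\lambda\sinh\kappa$.

For the third it suffices to show $\Re\kappa\gtrsim\rho u/\omega$, since $\rho u/\omega\le1$. If $\sigma\le|\theta|$, then $|\sin\Im\kappa|\le|\sinh\kappa|\lesssim\omega$, and \eqref{imcosh} gives $\sinh\Re\kappa\gtrsim\rho u/\omega$. If $\sigma\ge|\theta|$, Lemma \ref{l:coef} gives $2\Re\kappa(s)\ge2\kappa(\sigma)\ge1-\lambda(\sigma)^2\gtrsim\omega\ge\rho u/\omega$.

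Finally $|\partial_\rho\lambda|=|\lambda\sinh s/\sinh\kappa|\lesssim u/\omega$. By (H), $|\lambda_{j+1}-\lambda_j|\lesssim\rho_ju/(j\omega_j)\le\omega_j/j$. For large $j$ it follows that $|1-\lambda_j\lambda_{j+1}|\asymp\omega_j$ and $|d_j|\lesssim\rho_ju/(j\omega_j^2)$, which implies both bounds on $d_j$.
\end{proof}

\section{Transport properties of the averaged model}\label{s:TP}

\subsection{The propagator}

For $2\le x<n$, Lemma \ref{l:coef} shows that $S_x'$ decreases from $+\infty$ to $x$ on $(0,\infty)$. So there is a unique $s_*>0$ with $S_x'(s_*)=n$. We put
\[
E_n(x)=S_x(s_*)-ns_*=\max_{s>0}\,[S_x(s)-ns].
\]
The amplitude of the tails involves one function that depends on neither $n$ nor $x$:
\begin{equation}\label{defB}
B(s)=\lim_{x\to\infty}\frac{2(1-w)\,g_x(s)\,e^{S_x(s)}}{\sqrt{1-\lambda_x^2}} .
\end{equation}
We show in Lemma \ref{l:glob} that this limit exists and is positive for $s>0$, and that
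\begin{equation}\label{Bas}
B(s)\sim\frac{C_\nu}{\sqrt{\ell(1/s)}}\quad(s\to0),\qquad C_\nu=\frac{\sqrt{2\pi/\nu}}{\Gamma(\nu)},\qquad B(+\infty)=1 .
\end{equation}

\begin{theorem}\label{main}
Assume (H). Let $n\to\infty$, with $0\le x\le n$ and $n-x$ even.

\textup{(a) Bulk.} Uniformly in $x$, and with some $c>0$,
\begin{equation}\label{bulk}
\ell_nP_x(n)=\frac{e^{-(x/\ell_n)^{1+a}}}{\Gamma(1+\nu)}+o(1),\qquad
\ell_nP_x(n)\lesssim e^{-c\sqrt{x/\ell_n}} .
\end{equation}

\textup{(b) Tails.} For any sequence $m_n\to\infty$, uniformly in $\ell_n\le x\le n-m_n$,
\begin{equation}\label{tail}
P_x(n)\sim\frac{B(s_*)\sqrt{1-\lambda_x(s_*)^2}}{(1-e^{-2s_*})\sqrt{2\pi|S_x''(s_*)|}}\;e^{-E_n(x)} .
\end{equation}

\textup{(c) Front.} Let $x=n-2m$ with $m$ fixed, and let $V_x=\sum_{j<x}r_j^2$. Then
\begin{equation}\label{front}
P_x(n)\sim\frac12\prod_{j<x}t_j\times\begin{cases}V_x^m/m!&\text{if }V_\infty=\infty,\\ H_m&\text{if }V_\infty<\infty,\end{cases}
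\end{equation}
where the numbers $H_m>0$ are defined by
\[
\sum_{m\ge0}H_mw^m=\frac{B(s)}{\sqrt{1-w}}\prod_{j\ge1}\frac{\lambda_j(s)}{t_jz}.
\]
\end{theorem}

Every sequence $x=x_n$ has a subsequence along which $x=O(\ell_n)$, or (b) applies, or $n-x$ is constant. Hence the theorem gives the propagator with relative error $o(1)$ in the whole light cone.

\subsection{Asymptotics of the generating function}

Freeze the environment at $N$ and let $s\in D_N$. For a solution $f$ of the recursion \eqref{rec} put
\[
f_j^+=f_{j-1}-\lambda_jf_j,\qquad f_j^-=f_j-\lambda_jf_{j-1}.
\]
From now on $f$ is the solution with $f_j^-=0$ for $j\ge N$ and $f_N^+=\sqrt{1-\lambda_N^2}\prod_{i<N}\lambda_i$. It is analytic in $s$ and decays exponentially in $j$.

For $\Re s>0$ the current is bounded in $j$, so it is a multiple of $f$, and $J_0=1$ forces $f_0\ne0$. For $\theta\ne0$, multiply the recursion by $\bar f_j$, take imaginary parts and sum:
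\[
-\Im(f_1\bar f_0)=2\sum_{j\ge1}|f_j|^2\,\Im\cosh\kappa_j .
\]
By \eqref{imcosh} all the terms have the same sign, so
\begin{equation}\label{energy}
\rho_1|\sin\theta|\,|f_1|\le|f_0| .
\end{equation}
Again $f_0\neq0$, since $f\not\equiv0$. Thus $B_N=1/f_0$, $J=B_Nf$ and $g_x$ are analytic on $D_N$. Moreover $z^{-x}g_x$ is a function of $w$.

\begin{lemma}[Far from the origin]\label{l:out}
There is $\eps_*>0$ such that, for all $N$ and $s\in D_N$, if $\eps_j\le\eps_*$ then
\begin{equation}\label{wkb}
f_j^+=(1+O(\eps_j))\sqrt{1-\lambda_j^2}\,\prod_{i<j}\lambda_i,\qquad |f_j^-|\lesssim\eps_j|\lambda_j|^2|f_j^+| .
\end{equation}
Consequently, if $\eps_x\le\eps_*$,
\begin{equation}\label{gw}
g_x(s)=\tfrac12A_x(s)\,e^{-S_x(s)}(1+O(\eps_x)),\qquad A_x=\frac{B_N\sqrt{1-\lambda_x^2}}{1-w}.
\end{equation}
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{inv}
(1-\lambda_i^2)f_{i-1}=f_i^++\lambda_if_i^-,\qquad(1-\lambda_i^2)f_i=\lambda_if_i^++f_i^- .
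\end{equation}
The recursion at site $i$ gives $\lambda_if_i^+=f_i-\lambda_if_{i+1}$ and $f_i^-/\lambda_i=f_{i+1}-\lambda_if_i$. Inserting \eqref{inv} at $i+1$, we find
\[
\lambda_if_i^+=\chi_i(f_{i+1}^++d_if_{i+1}^-),\qquad f_i^-/\lambda_i=\chi_i(f_{i+1}^-+d_if_{i+1}^+),
\]
where $\chi_i=(1-\lambda_i\lambda_{i+1})/(1-\lambda_{i+1}^2)$. Note that $\chi_i^2(1-d_i^2)=(1-\lambda_i^2)/(1-\lambda_{i+1}^2)$.

Let $\eta_i=f_i^-/f_i^+$ and $F_i=f_i^+\big/\big(\sqrt{1-\lambda_i^2}\prod_{k<i}\lambda_k\big)$. Then
\begin{equation}\label{ric}
\eta_i=\lambda_i^2\,\frac{\eta_{i+1}+d_i}{1+d_i\eta_{i+1}},\qquad
\frac{F_i}{F_{i+1}}=\frac{1+d_i\eta_{i+1}}{\sqrt{1-d_i^2}},
\end{equation}
with $\eta_i=0$ and $F_i=1$ for $i\ge N$. If $\eps_*$ is small then $j$ is large. So for $i\ge j$ all the square roots are principal ones and $|d_i|\le1/2$. By Lemma \ref{l:est} and \eqref{epsdec}, for $i\ge j$ we also have $2|d_i|\le e_*(1-|\lambda_i|^2)$, where $e_*$ is a constant multiple of $\eps_j$. We choose $\eps_*$ so that $e_*\le1/2$.

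If $|\eta_{i+1}|\le e_*$, then $|\eta_i|\le|\lambda_i|^2(e_*+2|d_i|)\le e_*$. Backward induction from $N$ shows that $f_i^+\ne0$ and $|\eta_i|\le2e_*|\lambda_i|^2$ for all $i\ge j$. This is the second claim in \eqref{wkb}. The first follows from \eqref{ric}, because
\[
\sum_{i\ge j}\big(|d_i|^2+|d_i\eta_{i+1}|\big)\lesssim\sum_{i\ge j}\frac{\eps_i}{i}\lesssim\eps_j .
\]
Here we applied the bound on $\eta$ with $i$ in place of $j$, which is allowed after decreasing $\eps_*$, and then used \eqref{epsdec}. Finally $f_{x-1}-f_{x+1}=f_x^+-f_x^-/\lambda_x$, so \eqref{gJ} gives \eqref{gw}.
\end{proof}

Near the origin the current is described by a Bessel function. For $|\arg p|<\pi$ let
\[
\xi(y)=2\sqrt p\,y^{(1+a)/2},\qquad \phi_p(y)=\frac2{\Gamma(\nu)}\Big(\frac\xi2\Big)^\nu K_\nu(\xi).
\]
This is the solution of $\phi''=\nu^{-2}p\,y^{a-1}\phi$ that decays at infinity and has $\phi(0)=1$; an independent solution grows exponentially. From $K_\nu(\xi)\sim\sqrt{\pi/2\xi}\,e^{-\xi}$ we get
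\begin{equation}\label{phias}
\phi_p(y)\sim C_\nu\,p^{\nu/2}\,\big(2\xi'(y)\big)^{-1/2}e^{-\xi(y)}\qquad(y\to\infty).
\end{equation}

\begin{lemma}[Near the origin]\label{l:in}
Let $T\to\infty$, $\ell=\ell(T)$, $N/\ell\to\infty$, $s\in D_N$ and $Ts\to p\ne0$. Then $\sqrt\ell\,B_N(s)\to C_\nu p^{\nu/2}$. Moreover, uniformly for bounded $j/\ell$,
\[
\ell\,(J_{j+1}-J_j)=\phi_p'(j/\ell)+o(1).
\]
\end{lemma}

\begin{proof}
The shape of $D_N$ implies $|\arg p|\le3\pi/4$. Write $y=j/\ell$. Since $\ell s\to0$, regular variation gives
\[
\ell^2(2\cosh\kappa_j-2)\to\nu^{-2}p\,y^{a-1},\qquad\ell\kappa_j\to\xi'(y),
\]
locally uniformly in $y>0$. By \eqref{rv} the first quantity is $O(y^{-1+a/2})$ on bounded intervals, and this is integrable at $0$. Hence $\prod_{i<j}\lambda_i\to e^{-\xi(y)}$. Also $\limsup\eps_j\lesssim y^{-(1+a)/2}$.

Fix a large $y$. By \eqref{wkb}, \eqref{inv} and the identity $(1+\lambda_j)(f_{j-1}-f_j)=f_j^+-f_j^-$, both $\ell^{-1/2}f_j$ and $\ell^{1/2}(f_j-f_{j-1})$ are bounded. Every limit point of $\ell^{-1/2}f_j$ has the form
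\begin{equation}\label{match}
\big(2\xi'(y)\big)^{-1/2}e^{-\xi(y)}\big(1+O(y^{-(1+a)/2})\big).
\end{equation}
Now run the recursion backwards from $j$. The integrable bound and the discrete Gronwall inequality show that the two rescaled sequences are bounded and asymptotically equicontinuous on $[0,y]$.

Along a subsequence they therefore converge locally uniformly to $F$ and $F'$, where $F\in C^1[0,\infty)$ solves the equation of $\phi_p$ and satisfies \eqref{match}. By \eqref{phias}, $F=\phi_p/(C_\nu p^{\nu/2})$. The limit does not depend on the subsequence. Since $B_N=1/f_0$ and $J=f/f_0$, the lemma follows.
\end{proof}

\begin{lemma}[Global bounds]\label{l:glob}
There are constants $u_0,Y>0$ such that, for $s\in D_N$ and $N\ge\ell(1/u)/u_0$,
\begin{equation}\label{glob}
|B_N(s)|\asymp\ell(1/u)^{-1/2},\qquad |g_x(s)|\lesssim\frac1{u\,\ell(1/u)}\quad(x\ge0).
\end{equation}
For $x\ge Y\ell(1/u)$ the bound on $g_x$ holds with the extra factor $\prod_{j<x}|\lambda_j|$.

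For $\Re s>0$, $B_N$ converges to the function $B$ of \eqref{defB}. This function is analytic in $|w|<1$, is positive for $s>0$, and satisfies \eqref{Bas}. Formulas \eqref{gw} and \eqref{glob} hold in the unfrozen environment, with $B$ in place of $B_N$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(1/u)$, so that $\omega_\ell\asymp1/\ell$ and $\eps_\ell\asymp1$. By \eqref{epsdec} we can fix $Y\ge1$ with $\eps_x\le\eps_*$ for all $x\ge Y\ell$. For these $x$ we have $\omega_x\lesssim1/\ell$, so the claims on $g_x$ follow from \eqref{gw} and the bound on $B_N$. It remains to bound $B_N$, and $g_x$ for $x<Y\ell$.

Suppose first that $|s|\le u_0$, with $u_0$ small enough. Then both bounds follow from \eqref{gJ} and Lemma \ref{l:in} with $T=1/|s|$. Indeed, a sequence of counterexamples with $u_0\to0$ would have a subsequence along which $s/|s|$ converges, contradicting that lemma.

Suppose next that $|s|\ge u_0$. Fix a constant $j_0$ such that $j_0\ge Y\ell$ for all such $s$. By \eqref{wkb} and backward recursion from $j_0$, we have $|f_j|\lesssim|z|^j$ for $j\le j_0$. Hence $|B_N|\gtrsim1$. We also have $|J_j|\lesssim|z|^j$ for $j\le j_0$. If $\sigma\ge u_0/2$, this holds because the power series $J_j$ has bounded coefficients and starts at order $z^j$. Otherwise $|\theta|\ge u_0/2$, and it follows from \eqref{energy} and forward recursion. This bounds $g_x$ for $x<j_0$. Since $B_Nf_{j_0}^+=J_{j_0-1}-\lambda_{j_0}J_{j_0}$ and $|f_{j_0}^+|\asymp|z|^{j_0-1}$, it also gives $|B_N|\lesssim1$.

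Finally, for $\Re s>0$ and fixed $x$, the frozen $g_x$ converges locally uniformly to the unfrozen one as $N\to\infty$. By \eqref{gw}, $\limsup_{N,N'}|B_N/B_{N'}-1|\lesssim\eps_x$ for every large $x$. So $B_N$ converges locally uniformly, the estimates pass to the limit, and the limit is \eqref{defB}. It is a function of $w$, bounded near $w=0$. For $s>0$ it is nonzero and is a limit of positive numbers.

The first relation in \eqref{Bas} follows from Lemma \ref{l:in}, on taking $N=N(s)$ large enough. For the second, $P_x(x)=\frac12\prod_{j<x}t_j$ implies $2g_xe^{S_x}\to1$ as $s\to\infty$. So \eqref{gw} gives $B(+\infty)=1+O(1/x)$ for all large $x$.
\end{proof}

\subsection{The bulk and the moments}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Freeze the environment at $N=n$. Cauchy's formula gives
\begin{equation}\label{cauchy}
P_x(n)=\frac1{\pi i}\int g_x(s)\,e^{ns}\,ds,
\end{equation}
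where the path is any vertical segment $\Re s=\sigma>0$, $|\Im s|\le\pi/2$. The integrand is a function of $w$, so within $D_n$ we may move the path to
\[
s(\theta)=\frac1n+i\theta-\frac12\min(|\theta|,\rho_n),\qquad|\theta|\le\frac\pi2 ;
\]
the two horizontal pieces cancel. On this path $u\gtrsim1/n$. By \eqref{glob} and \eqref{rv},
\begin{equation}\label{dom}
\frac{\ell_n}{n}\,|g_x(s)e^{ns}|\lesssim e^{-n\min(|\theta|,\rho_n)/2}.
\end{equation}
As $n\rho_n\gtrsim n^{a/2}$, the part $|\theta|\ge\rho_n$ contributes $o(1)$ to $\ell_nP_x(n)$.

On the remaining part put $s=p/n$, and let $x/\ell_n\to y\in[0,\infty)$. Lemma \ref{l:in} and \eqref{gJ} give $(\ell_n/n)g_x(p/n)\to-\phi_p'(y)/2p$, also when $x=0$. By dominated convergence,
\[
\ell_nP_x(n)\to\frac1{2\pi i}\int\frac{-\phi_p'(y)}{p}\,e^p\,dp,
\]
along the path $p=1+i\tau-|\tau|/2$, $\tau\in\mathbb R$. The standard integral representation of $K_{1-\nu}$ gives
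\[
\frac{-\phi_p'(y)}p=\frac{2\,p^{(\nu-1)/2}y^{a/2}}{\Gamma(1+\nu)}K_{1-\nu}(\xi)
=\int_0^\infty e^{-pT}\,\frac{T^{-\nu}e^{-y^{1+a}/T}}{\Gamma(1+\nu)}\,dT\qquad(\Re p>0).
\]
The left side tends to zero as $|p|\to\infty$ in $|\arg p|\le3\pi/4$. So the path can be deformed to a vertical line, and Laplace inversion at $T=1$ gives the limit $e^{-y^{1+a}}/\Gamma(1+\nu)$.

For the upper bound, \eqref{dom} shows that $\ell_nP_x(n)\lesssim1$. If $x/\ell_n$ exceeds a large constant, Lemma \ref{l:glob} allows the extra factor $\prod_{j<x}|\lambda_j|$ in \eqref{dom}. On the path, Lemma \ref{l:est} gives $\Re\kappa_j\gtrsim\min(\rho_j,\sqrt{\rho_ju})\gtrsim\sqrt{\rho_x/n}$ for $j<x$. By \eqref{rv}, $x\sqrt{\rho_x/n}\gtrsim\sqrt{x/\ell_n}$. This proves the second relation in \eqref{bulk}, and with it the uniformity of the first.
\end{proof}

Summing \eqref{bulk} over the accessible sites gives the moments, by dominated convergence.

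\begin{corollary}\label{c:mom}
Under (H), for every $q>0$,
\[
\langle|X_n|^q\rangle\sim\frac{\Gamma((q+1)\nu)}{\Gamma(\nu)}\,\ell_n^{\,q}.
\]
\end{corollary}

For $\alpha\ne1$ and $q=2$ this confirms the exponents and the constants predicted in \cite{ACOR}, both for the coefficients used there and for the exact average. For the exact average with $\alpha=1$ it gives $\langle X_n^2\rangle\sim(6/\pi^2)\,n\log n$.

\subsection{The tails}

From now on the environment is unfrozen. With $W_k=\sum_{j<x}b_k(r_j)$, Lemma \ref{l:coef} gives
\begin{equation}\label{Sser}
S_x(s)=xs-\sum_{j<x}\log t_j-\sum_{k\ge1}W_k\frac{w^k}{2k},\qquad W_k\asymp M(1/k),
\end{equation}
where
\[
M(v)=\sum_{j<x}\min\big\{r_j^2/v,\ \sqrt{r_jv}\big\},\qquad0<v\le1 .
\]
Term by term, $(v'/v)^{1/2}\le M(v')/M(v)\le v/v'$ for $v'\le v$. For real $s>0$ define $Q=M(s)$ if $s\le1$, and $Q=M(1)e^{-2s}$ if $s>1$. The scaling bounds on $M$ give $\sum_kk^iW_ke^{-2sk}\asymp Q/u^{i+1}$ for $i=0,1,2$. Hence, for all real $\theta$,
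\begin{equation}\label{cum}
S_x'(s)-x\asymp Q/u,\qquad|S_x''(s)|\asymp Q/u^2,\qquad|S_x'''(s+i\theta)|\lesssim Q/u^3 .
\end{equation}

Let $\bar r=r_{x-1}$ and $\delta=a/2$. We need two more facts:
\begin{equation}\label{Mfacts}
M(v)=\sqrt v\sum_{j<x}\sqrt{r_j}\quad(v\le\bar r),\qquad M(v)\gtrsim v^{-\delta}\quad(\bar r\le v\le1).
\end{equation}
The first is clear. For the second, recall that $r_j\gtrsim j^{-1+\delta}$. For small $v$, at least a constant times $v^{-1-\delta}$ indices therefore satisfy $r_j>v$. They are all smaller than $x$, and each contributes at least $v$. For $v\asymp1$ the term $j=1$ suffices.

The next lemma controls the whole integration contour, however slowly $Q$ grows.

\begin{lemma}\label{l:psi}
Let $s>0$, $Q\ge1$, $|\theta|\le\pi/2$ and $\tau=\theta\,|S_x''(s)|^{1/2}$. Then
\[
\Psi(\theta):=\Re S_x(s+i\theta)-S_x(s)\gtrsim\min\{\tau^2,|\tau|^{\delta/4}\}.
\]
\end{lemma}

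\begin{proof}
By \eqref{Sser}, $\Psi=\sum_kk^{-1}W_ke^{-2sk}\sin^2k\theta$, a sum of nonnegative terms. By \eqref{cum}, $|\tau|\asymp\sqrt Q\,|\theta|/u$. If $s>1$, the term $k=1$ gives $\Psi\gtrsim\tau^2$.

Let $s\le1$. The sum of $\sin^2k\theta$ over $m\ge2$ consecutive integers is at least $\frac12(m-|\sin m\theta/\sin\theta|)\gtrsim m\min(1,m^2\theta^2)$. Keeping only $k\in[1/v,3/v]$, we obtain
\[
\Psi(\theta)\gtrsim M(v)\min(1,\theta^2/v^2)\qquad\text{for every }v\in[s,1].
\]
The choice $v=s$ proves the lemma for $|\theta|\le s$, and gives $\Psi\gtrsim Q$ for $|\theta|\ge s$. For $|\theta|\ge s$ we also have $\Psi\gtrsim(|\theta|/s)^{\delta/2}$. This follows from \eqref{Mfacts} in three cases.
\begin{itemize}
\item If $|\theta|\le\bar r$, take $v=|\theta|$. Then $M(v)=Q\sqrt{|\theta|/s}$.
\item If $s\ge\bar r$, take $v=s$. Then $M(v)\gtrsim s^{-\delta}$.
\item If $s<\bar r<|\theta|$, take $v=\bar r$. Then $M(v)\ge(\bar r/s)^{\delta}$ and $M(v)\gtrsim\bar r^{-\delta}$, so $M(v)\gtrsim s^{-\delta/2}$.
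\end{itemize}
The geometric mean of the two bounds is $\Psi\gtrsim Q^{1/2}(|\theta|/s)^{\delta/4}\gtrsim|\tau|^{\delta/4}$.
\end{proof}

Below the ballistic scale, the right side of \eqref{tail} simplifies.

\begin{lemma}\label{l:mod}
If $\ell_n\le x=o(n)$, then $s_*/r_x\to0$ and
\[
E_n(x)\sim ns_*\sim2\nu^2x^2\rho_x/n .
\]
At $s=s_*$ we have $Q\asymp ns_*$. The factor multiplying $e^{-E_n(x)}$ in \eqref{tail} is asymptotic to $1\big/\big(\Gamma(1+\nu)\sqrt{x\,\ell(1/s_*)}\big)$.
\end{lemma}

\begin{proof}
Write $s=s_*$. By \eqref{disp}, $\kappa_j'\le\sqrt{1+r_j/s}$. So $n\lesssim x(1+\sqrt{r_x/s})$, and $s/r_x\to0$. Then \eqref{disp} gives, uniformly in $j\le x$,
\[
\kappa_j\sim\sqrt{2s\rho_j},\qquad\kappa_j'\sim\frac{\kappa_j}{2s},\qquad\kappa_j''\sim-\frac{\kappa_j}{4s^2}.
\]
By \eqref{rv}, $S_x\sim2\nu x\kappa_x\asymp Q$, $\;n\sim S_x/2s$ and $|S_x''|\sim S_x/4s^2$. These relations give the claims on $E_n$, $s_*$ and $Q$. Since $1-\lambda_x^2\sim2\kappa_x$, the prefactor is asymptotic to $B(s)\sqrt{\kappa_x/\pi S_x}\sim B(s)/\sqrt{2\pi\nu x}$. Now use \eqref{Bas}.
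\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
It is enough to prove \eqref{tail} along a subsequence of any admissible sequence $x=x_n$. Write $s=s_*$.

Suppose that $x/\ell_n\to y<\infty$. Lemma \ref{l:mod} gives $E_n(x)\to y^{1+a}$ and $ns\to y^{1+a}$, so $\ell(1/s)\sim\ell_n/y$. Then \eqref{tail} coincides with part (a).

Suppose now that $x/\ell_n\to\infty$. We claim that $Q\to\infty$. For $x=o(n)$ this is contained in Lemma \ref{l:mod}. For $x\gtrsim n$, use $n-x\asymp Q/u$ from \eqref{cum}.
\begin{itemize}
\item If $s$ is bounded below, then $Q\asymp n-x\to\infty$.
\item If $\bar r\le s\to0$, then $Q\gtrsim s^{-\delta}\to\infty$.
\item If $s<\bar r$, then $Q\asymp x\sqrt{r_xs}$, so $Q\asymp x^2r_x/(n-x)\gtrsim nr_n\to\infty$.
\end{itemize}

Next, $\eps_x(s)\to0$. Indeed $\eps_x\le1/x$ for $s>1$, while $Q\lesssim x\sqrt{r_xs}\le1/\eps_x$ for $s\le1$. Since $\eps_x(s+i\theta)\le\eps_x(s)$, we may insert \eqref{gw} in \eqref{cauchy} on the whole segment through $s$:
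\[
P_x(n)=\frac{e^{-E_n(x)}}{2\pi}\int_{-\pi/2}^{\pi/2}(1+o(1))\,A_x(s+i\theta)\,e^{in\theta-S_x(s+i\theta)+S_x(s)}\,d\theta .
\]
By Lemmas \ref{l:est} and \ref{l:glob},
\begin{equation}\label{Asize}
|A_x|^2\asymp\frac{\omega_x}{u}\cdot\frac1{u\,\ell(1/u)} .
\end{equation}
Both factors decrease with $u$, up to constants. So $|A_x|\lesssim A_x(s)$ on the segment, and also on the disc of radius $u/2$ about $s$. By Cauchy's estimate, $A_x(s+i\theta)/A_x(s)=1+O(|\theta|/u)$.

Change variable to $\tau=\theta|S_x''(s)|^{1/2}$. For fixed $\tau$, \eqref{cum} shows that $\theta/u\to0$ and that the exponent equals $-\tau^2/2+O(|\tau|^3/\sqrt Q)$. Lemma \ref{l:psi} provides an integrable majorant. Dominated convergence gives $P_x(n)\sim A_x(s)e^{-E_n(x)}/\sqrt{2\pi|S_x''(s)|}$, which is \eqref{tail}.
\end{proof}

\subsection{Ballistic peaks and the front}

\begin{proof}[Proof of Theorem \ref{main}(c)]
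Recall that $P_x(x)=\frac12\prod_{j<x}t_j$. By \eqref{gw} and \eqref{Sser}, uniformly for $|w|\le e^{-2}$,
\[
\Phi_x(w):=\sum_{m\ge0}\frac{P_x(x+2m)}{P_x(x)}\,w^m
=\big(1+O(1/x)\big)\,\frac{B\sqrt{1-\lambda_x^2}}{1-w}\,\exp\Big(\sum_{k\ge1}W_k\frac{w^k}{2k}\Big).
\]
Here $W_1=2V_x$ and $W_k\lesssim kV_x$.

If $V_x\to\infty$, then $\Phi_x(w/V_x)\to e^w$ locally uniformly, because $B\to1$ as $w\to0$ and $|\lambda_x|^2\lesssim|w|$. If $V_\infty<\infty$, then $\lambda_x^2\to w$ and $\Phi_x(w)\to\sum_mH_mw^m$ uniformly on $|w|\le e^{-2}$. In both cases the Taylor coefficients converge, which is \eqref{front}.

Finally $H_m\ge r_1^m>0$, as one sees from the paths that are reflected $m$ times at $\pm1$ and then run from $0$ straight to $x$.
\end{proof}

For the power law, $V_\infty<\infty$ exactly when $\alpha<1/2$. In that case each site at a fixed distance behind the peak carries a weight comparable to that of the peak. For $\alpha\ge1/2$, each such site carries a weight much larger than the preceding one. The same threshold appears on the macroscopic scale.

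\begin{corollary}\label{c:ld}
Assume (H) and $r_n\to0$. If $x/n\to y\in(0,1]$, then
\begin{equation}\label{rate}
-\frac{\log P_x(n)}{nr_n}\to I(y)=\sup_{v>0}\Big\{\int_0^y\sqrt{v^2+2vq^{a-1}}\,dq-v\Big\}.
\end{equation}
Moreover $I(1)=1/a$ and, as $\epsilon\to0$,
\[
I(1)-I(1-\epsilon)\sim\begin{cases}
\sqrt{2\epsilon/(2a-1)}&a>1/2,\\
\sqrt{2\epsilon\log(1/\epsilon)}&a=1/2,\\
(\epsilon/a)^a\,\big(G_a/(1-a)\big)^{1-a}&a<1/2,
\end{cases}
\]
where $G_a=\int_0^\infty\big(1+q^{a-1}-\sqrt{1+2q^{a-1}}\big)\,dq$.
\end{corollary}

\begin{proof}
Monotone convergence as $v\to\infty$ gives $I(1)=\int_0^1q^{a-1}dq=1/a$. If $n-x$ is bounded, \eqref{rate} follows from \eqref{front}, since $-\sum_{j<n}\log t_j\sim nr_n/a$.

If $n-x\to\infty$, then $1\lesssim Q\lesssim n$ and $u\gtrsim1/n$. By \eqref{cum} and \eqref{Asize}, $\log P_x(n)=-E_n(x)+O(\log n)$. For small $s$ we have $\kappa_j\sim\sqrt{s^2+2s\rho_j}$, uniformly in $j$. So by \eqref{rv} and dominated convergence, $[S_x(vr_n)-nvr_n]/(nr_n)$ converges to the expression in braces in \eqref{rate}. These functions of $v$ are concave, and for $y<1$ the limit has an interior maximum; hence the maxima converge. For $y=1$ we obtain $\liminf E_n(x)/(nr_n)\ge1/a$. The opposite bound follows from $E_n(x)\le-\sum_{j<n}\log t_j$, which is a consequence of \eqref{Sser}.

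For the behaviour near $y=1$, write $I(y)=y^a/a-\inf_v[(1-y)v+G(v)]$, where
\[
G(v)=\int_0^y\frac{q^{2a-2}\,dq}{v+q^{a-1}+\sqrt{v^2+2vq^{a-1}}} .
\]
As $y\to1$ the minimizer tends to infinity. As $v\to\infty$ and $y\to1$, we have $G(v)\sim1/(2(2a-1)v)$ for $a>1/2$, and $G(v)\sim(\log v)/v$ for $a=1/2$. For $a<1/2$, rescaling $q$ by $v^{-1/(1-a)}$ gives $G(v)\sim G_av^{-a/(1-a)}$. Minimizing over $v$ yields the three formulas. The term $(1-y^a)/a=O(\epsilon)$ is negligible.
\end{proof}

\subsection{The range of the diffusion approximation}

\begin{corollary}\label{c:range}
Let $r_j=\gamma j^{\alpha-1}$ with $0<\alpha<1$ and $0<\gamma<1/2$. For $x=o(n)$,
\begin{equation}\label{cramer}
\log\frac{P_x(n)}{P_x^{\rm diff}(n)}=-(1+o(1))\Big(c_1\frac{x^{2\alpha}}n+c_2\frac{x^{3+\alpha}}{n^3}\Big)+o(1).
\end{equation}
Here $c_2=2\gamma\nu^3/(3-\alpha)$, while $c_1=2\gamma^2\nu/(3\alpha-1)$ for $\alpha>1/2$ and $c_1=0$ otherwise. The equivalence \eqref{range} holds for every sequence $x=x_n$ of accessible sites.
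\end{corollary}

\begin{proof}
Let $\ell$ be as in \eqref{diff}, so that $\ell\sim\ell_n$. For $x\le\ell_n$, \eqref{cramer} follows from Theorem \ref{main}(a). For $\ell_n\le x=o(n)$ put
\[
Z=(x/\ell)^{1+\alpha}=2\gamma\nu^2x^{1+\alpha}/n,\qquad s_0=Z/n .
\]
By Lemma \ref{l:mod}, $s_*\sim s_0$ and $\ell(1/s_*)\sim\ell^2/x$. So the prefactor in \eqref{tail} is asymptotic to that of \eqref{diff}, and it remains to compute $E_n(x)-Z$.

For $s\sim s_0$ and $j<x$, expanding \eqref{rec} gives
\[
\kappa_j=\sqrt{2s\rho_j}\Big(1+\frac s{4\rho_j}+O\big(s^2/\rho_j^2+s\rho_j\big)\Big),\qquad
\sqrt{\rho_j}=\sqrt{r_j}+\tfrac12r_j^{3/2}+O(r_j^{5/2}).
\]
Also $\sum_{j<x}\sqrt{r_j}=2\nu\sqrt\gamma\,x^{(1+\alpha)/2}+O(1)$. Hence $S_x(s)=2\sqrt{Zns}+\Delta(s)$, with
\[
\Delta(s)=(1+o(1))\Big[\Big(\frac s2\Big)^{1/2}\sum_{j<x}r_j^{3/2}+\Big(\frac s2\Big)^{3/2}\sum_{j<x}r_j^{-1/2}\Big]+o(1).
\]
The function $2\sqrt{Zns}-ns$ attains its maximum $Z$ at $s_0$. Therefore $\Delta(s_0)\le E_n(x)-Z\le\Delta(s_*)$.

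Now $(s_0/2)^{1/2}=\nu\sqrt\gamma\,x^{(1+\alpha)/2}/n$. So the second term in the bracket is asymptotic to $c_2x^{3+\alpha}/n^3$. The first is asymptotic to $c_1x^{2\alpha}/n$ for $\alpha>1/2$, and is $o(1)$ for $\alpha\le1/2$. This proves \eqref{cramer}, and hence \eqref{range} for $x=o(n)$.

Finally, suppose that $x/n\to y>0$ along a subsequence. By Corollary \ref{c:ld}, the left side of \eqref{cramer} is asymptotic to $-\gamma n^\alpha\big(I(y)-2\nu^2y^{1+\alpha}\big)$. Dropping $v^2$ under the root in \eqref{rate} shows that $I(y)>2\nu^2y^{1+\alpha}$. So the ratio tends to zero.
\end{proof}

The two terms in \eqref{cramer} have different origins. The first comes from replacing $r_j/t_j$ by $r_j$ in the diffusion coefficient, and the second from the finite speed of the walker. The first one limits the range of \eqref{diff} precisely when $\alpha>3/5$.

\section{Conclusions}\label{s:C}

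We have obtained the leading asymptotics of the propagator of the averaged L\'evy-Lorentz gas at every accessible site. The predictions of \cite{ACOR} for the bulk and for the moments are correct, and they extend to the exact average of the environment, with a logarithmic correction at $\alpha=1$. For $0<\alpha<1$ the stretched exponential law holds exactly in the window \eqref{range}. Further out it overestimates the propagator, which is given instead by \eqref{tail} and \eqref{front}. At ballistic distances the probabilities decay at speed $n^\alpha$ with the rate function \eqref{rate}, whose singularity at the light cone changes at $\alpha=1/2$.

The proof uses the monotonicity and smoothness in (H), so it does not apply to a quenched environment. We have not estimated the rate at which the relative errors tend to zero.

\end{document}
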